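\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\leftrightarrow}

\title{Counting $C_k$-free digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1998, Cherlin conjectured that almost all oriented graphs without a directed triangle are acyclic. K\"uhn, Osthus, Townsend and Zhao disproved this. They conjectured instead that, for every $k\ge3$, the number of edges one has to delete from a typical $n$-vertex oriented graph with no directed $k$-cycle in order to make it acyclic is $\Theta(n)$. They made the same conjecture for digraphs when $k$ is even, and asked whether for odd $k$ this number is $o(n^2)$. We prove the conjecture and answer the question by showing that in all cases it is $(\gamma+o(1))n$ for a constant $\gamma>0$. Moreover, we obtain an asymptotic formula for the number of these digraphs and show that in almost all of them every strong component has $O(\log n)$ vertices.
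\end{abstract}

\section{Introduction}

What does a typical digraph with no directed cycle of length $k$ look like? For undirected graphs, questions of this kind go back to Erd\H os, Kleitman and Rothschild \cite{EKR}, who proved that almost all triangle-free graphs are bipartite. The simplest way for a digraph to avoid the directed $k$-cycle $C_k$ is to have no directed cycles at all, and in 1998 Cherlin \cite{Che} conjectured that almost all $C_3$-free oriented graphs are acyclic.

This was disproved by K\"uhn, Osthus, Townsend and Zhao \cite{KOTZ}. Let $\beta(D)$ be the minimum number of edges whose deletion makes $D$ acyclic. Equivalently, it is the number of backwards edges in an optimal ordering of the vertices. They showed that for every $k\ge3$, almost all $C_k$-free oriented graphs $D$ on $n$ vertices satisfy
$$\beta(D)=\Omega(n/\log n)\qquad\text{and}\qquad\beta(D)=o(n^2),$$
and that the same is true of $C_k$-free digraphs when $k$ is even. They conjectured that $\beta(D)=\Theta(n)$ in both cases. For digraphs and odd $k$ there is a further difficulty: bipartite digraphs are $C_k$-free, and like acyclic digraphs they number $2^{n^2/2+o(n^2)}$. Here they asked whether $\beta(D)=o(n^2)$ holds for almost all $D$. We are not aware of any later progress on either problem. Our first result settles both.

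Throughout the paper $k\ge3$ is fixed, $\F$ is either the class of $C_k$-free oriented graphs or the class of $C_k$-free digraphs, and $\F_n$ is the set of members of $\F$ with vertex set $[n]$.

\begin{theorem}\label{thm:fas}
There is a constant $\gamma=\gamma(\F)>0$ such that, for uniformly random $D\in\F_n$, the number $\beta(D)$ has mean $\gamma n+O(1)$ and variance $O(n)$. In particular, almost all $D\in\F_n$ satisfy
$$\beta(D)=(\gamma+o(1))n.$$
\end{theorem}

One would also like to know the size of $\F_n$. The methods of \cite{KOTZ} give $|\F_n|=2^{n^2/2+o(n^2)}$, whereas for acyclic digraphs an asymptotic formula has been known since the work of Robinson \cite{Rob73} and Stanley \cite{Sta}. We show that a formula of the same shape holds for $\F_n$. We also show that Cherlin's conjecture becomes true once sets of logarithmic size are contracted.

\begin{theorem}\label{thm:count}
There are positive constants $\alpha,\rho,C$, depending only on $\F$, such that
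$$|\F_n|=\big(\alpha+O(e^{-n/C})\big)\,\rho^n\,n!\,2^{\binom n2}.$$
Moreover, in almost all $D\in\F_n$ every strong component has at most $C\log n$ vertices.
\end{theorem}

Our starting point is the work of Buci\'c, Janzer and Sudakov \cite{BJS} on the maximum number of $H$-free orientations of a graph, from which we take two ideas. The first, due to Kozma and Moran \cite{KM}, is to count configurations by showing that they shatter few sets. The second is their treatment of odd cycles, which builds on \cite{ABKS,AY}. Once the rough structure is known, a misplaced edge restricts the joint neighbourhood of its ends so severely that one can delete both ends and apply induction.

In \cite{BJS} this deletion argument eliminates every misplaced edge. That cannot happen here, since a typical member of $\F_n$ has linearly many of them. We use it, together with shattering, to eliminate only the \emph{long} backwards edges. We then cut the digraph in two, at a cost much smaller than its distance from the rough structure, and repeat in both halves. The outcome is that all but exponentially few members of $\F_n$ have linearly many cuts with a bounded number of backwards edges. From this we deduce that exponentially few are strongly connected, and both theorems follow.

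\medskip
\textbf{Notation.} Digraphs are labelled and have no loops or multiple edges, but may contain \emph{digons}, that is, pairs of edges $uv,vu$. In that case we write $u\dg v$. An oriented graph has no digons. Paths, cycles and triangles are always directed. Logarithms are natural. We give each $n$-vertex digraph the \emph{weight} $\mu_n=1/\big(n!\,2^{\binom n2}\big)$, so that
\begin{equation}\label{eq:weight}
\binom nm2^{m(n-m)}\mu_n=\mu_m\mu_{n-m}.
\end{equation}
Let $f_n=\mu_n|\F_n|$, let $\sigma_n$ be the total weight of the strongly connected members of $\F_n$ (with $f_0=1$ and $\sigma_0=0$), and let $\rho=\limsup f_n^{1/n}$. Acyclic digraphs with a Hamilton path have total weight $2^{1-n}$, so $\rho\ge1/2$. We set $c=1/(1000k^4)$. In Sections \ref{sec:stab}--\ref{sec:cuts} implied constants depend only on $k$, and in the first two of these sections $n$ is sufficiently large.

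\section{Counting $C_k$-free digraphs}

\subsection{Stability}\label{sec:stab}

In this subsection we prove a quantitative version of the rough structure theorem of \cite{KOTZ}. The nearly linear dependence in Corollary \ref{cor:stab} will be essential later.

A \emph{template} is a digraph $T$ of the following form. Its vertex set is partitioned into ordered \emph{blocks} $W_1,\dots,W_q$, and each $W_i$ is split into two \emph{sides} $X_i,Y_i$, one of which may be empty. Its edges are all pairs in $W_i\times W_j$ with $i<j$ and all digons between $X_i$ and $Y_i$. There are at most $(2n)^n$ templates on $[n]$, and
\begin{equation}\label{eq:eT}
e(T)=\frac{n^2}2-\frac12\sum_i(|X_i|-|Y_i|)^2 .
\end{equation}
If $\F$ is the class of digraphs and $k$ is odd, all templates are \emph{admissible}. Otherwise only those whose blocks are single vertices, namely transitive tournaments, are admissible. An edge of $D$ which is not in $T$ is called \emph{stray}. Let $\phi(D)$ be the minimum number of stray edges over admissible templates on $V(D)$, and call a template attaining it \emph{optimal}. Templates can be restricted and concatenated. So if $V(D)$ is partitioned into $A$ and $B$ with $b$ edges from $B$ to $A$, then
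\begin{equation}\label{eq:phi}
\phi(D[A])+\phi(D[B])\le\phi(D)\le\phi(D[A])+\phi(D[B])+b.
\end{equation}

We need the hypergraph container theorem \cite{BMS,ST}, in the following form which is implied by \cite[Corollary 3.6]{ST}. There is $C=C(k)$ such that the following holds for all $0<\eps,\tau<1/C$. Suppose that a $k$-uniform hypergraph on $N$ vertices has average degree $d$, and that for $2\le j\le k$ any $j$ vertices lie in at most $\eps\tau^{j-1}d/C$ edges. Then there are at most $\exp(CN\tau\log(1/\eps)\log(1/\tau))$ sets, each spanning at most an $\eps$-fraction of the edges, such that every independent set is contained in one of them.

We apply this to the hypergraph of copies of $C_k$ in the complete digraph on $[n]$. Here $d=\Theta(n^{k-2})$, and any $j<k$ edges lie in $O(n^{k-j-1})$ copies. So we may take $\eps=\tau=n^{-1/4}$, which gives the following.

\begin{lemma}\label{lem:cont}
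There is a family of at most $2^{n^{9/5}}$ digraphs on $[n]$, each with at most $n^{k-1/5}$ copies of $C_k$, such that every $C_k$-free digraph on $[n]$ is contained in one of them.
\end{lemma}

Put $\delta=n^{-36c}$. The next lemma lets us work with triangles in place of $k$-cycles.

\begin{lemma}\label{lem:tri}
Let $H$ be an oriented graph with $m\le n$ vertices, $g$ non-adjacent pairs and at most $n^{k-1/5}$ copies of $C_k$. Then $H$ has $O(gm\log n+\delta n^3)$ triangles.
\end{lemma}

\begin{proof}
We may assume that $k\ge4$. Extend $H$ to a tournament. For a triangle $Q$ of $H$, let $Z(Q)$ be the set of other vertices which have both an in- and an out-neighbour in $Q$ in the tournament.

Each vertex $v$ lies in at most $(2z+1)^2$ triangles $Q$ with $|Z(Q)|\le z$. Indeed, let $S$ be the set of successors of $v$ in these triangles. If $x$ follows $v$ in such a $Q$, then all in-neighbours of $x$ in $S$ belong to $Z(Q)$. So the tournament on $S$ has all in-degrees at most $z$, and $|S|\le2z+1$. The same argument applies to predecessors. In particular, for $z_0=n^{1-1/(5k)}$ there are $O(\delta n^3)$ triangles with $|Z(Q)|<z_0$.

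For $z_0\le z\le m$, let $N_z$ be the number of triangles with $z\le|Z(Q)|<2z$. There are $\Omega(N_zz^{k-3})$ ways to choose such a triangle and $k-3$ vertices of $Z(Q)$. The $k$ chosen vertices span a strongly connected tournament, which is Hamiltonian by Camion's theorem \cite{Cam}. So either they span a $C_k$ in $H$, or two of them are non-adjacent in $H$. A given non-adjacent pair occurs $O(z^2\cdot z^{k-4})$ times with one vertex in $Q$, and $O(mz^2\cdot z^{k-5})$ times with no vertex in $Q$. Hence
$$N_z=O(gm+n^{k-1/5}z^{3-k})=O\big(gm+n^{3-3/(5k)}\big).$$
Summing over $z=z_0,2z_0,4z_0,\dots$ completes the proof.
\end{proof}

To find a template we will repeatedly split the vertices according to their adjacency to a pivot. This is a familiar way to obtain small feedback arc sets, see \cite{ACN,CSS}.

\begin{lemma}\label{lem:stab}
Let $H$ be a digraph on $[n]$ with at most $n^{k-1/5}$ copies of $C_k$, and put $\Delta=n^2/2-e(H)+n^{2-12c}$. Then $\Delta>0$, and there is a template $T$ containing all but $O(\Delta\log^2n)$ edges of $H$. If $k$ is even or $H$ has no digons, then $T$ can be taken to be a transitive tournament.
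\end{lemma}

\begin{proof}
We first clean $H$. Write $t(Q)$ for the homomorphism density of $Q$ in $H$, so $t(C_k)=O(n^{-1/5})$. By Jensen's inequality, replacing a vertex of $Q$ by $k$ copies gives a digraph of density at least $t(Q)^k$. So if $Q$ has at most four vertices and $C_k$ has a homomorphism to $Q$, then $t(Q)\le t(C_k)^{1/k^4}\le\delta^2$.

If $k$ is even, this applies to a digon, and we delete all digons. If $k$ is odd, it applies to a triangle with one edge doubled and to a triangle with a pendant digon. We then delete every digon whose edges lie in more than $\delta n$ triangles, and all digons at vertices which lie in fewer than $\delta n$ digons of $H$. In both cases we have deleted $O(\delta n^2)$ edges, and we work in the remaining digraph $H'$. Call a vertex \emph{heavy} if it lies in a digon of $H'$. The edges of any digon now lie in at most $\delta n$ triangles, and at most $\delta n^3$ triangles contain a heavy vertex.

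Fix a maximum matching of digons, and write $x'$ for the partner of a matched vertex $x$. The matched pairs and the unmatched vertices will be called \emph{cells}. Suppose that the union of distinct cells $P,Q$ contains no triangle. Then there are at most $|P||Q|$ edges between them, because a vertex joined to a digon by three edges creates a triangle and two unmatched vertices do not form a digon. If equality holds, call the pair $P,Q$ \emph{tight}. At most $\delta n^2$ pairs of cells contain a triangle, so counting edges shows that at most $n^2/2-e(H')+O(\delta n^2)$ pairs are not tight.

Let $\Gamma$ be the graph joining two vertices unless they lie in a tight pair of distinct cells. Then
$$0\le e(\Gamma)\le4\big(n^2/2-e(H)\big)+O(\delta n^2).$$
In particular, $\Delta\ge n^{2-12c}/2$ and $e(\Gamma)\le4\Delta$. Call a triple $(a,v,b)$ of distinct vertices \emph{bad} if $ab$ is an edge and either both $va,bv$ are edges, or neither of $av,vb$ is an edge.

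\medskip\noindent\emph{Claim.} If a bad triple spans no edge of $\Gamma$, then the union of its three cells contains a triangle.

\medskip\noindent\emph{Proof of Claim.} Suppose not. Then $av$ and $vb$ are non-edges, and so is one of $va,bv$. Reversing all edges if necessary, we may assume that $a$ and $v$ are non-adjacent. By tightness, any two unmatched vertices in these cells are adjacent. Moreover, each vertex is joined to each of the other matched pairs by exactly two edges, and these are both outgoing, are both incoming, or form a digon.

If $v$ is matched, then $a\dg v'$, so $bv'$ is a non-edge. As $vb$ is also a non-edge, $b$ cannot be joined to $\{v,v'\}$ in any of these ways. So $v$ is unmatched, $a$ is matched and $v\dg a'$. Since $ab$ is an edge, either $a'b$ is an edge or $a\dg b$.

In the first case $bv$ is a non-edge, so $b$ and $v$ are non-adjacent. Hence $b$ is matched and $v\dg b'$. Then $a'$ and $b'$ are non-adjacent, so $a'\dg b$, and $aba'$ is a triangle. In the second case $a'$ and $b$ are non-adjacent, and $b$ is matched since otherwise $va'ab$ is an augmenting path. Hence $a'\dg b'$. So $v$ and $b'$ are non-adjacent and $v\dg b$, a contradiction. $\Box$

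\medskip
Let $U\subseteq[n]$. A triangle given by the Claim has a vertex in each of the three cells. So either it has a heavy vertex, or it is the triple itself and has no heavy vertex. The non-heavy vertices of $U$ induce an oriented graph whose non-adjacent pairs belong to $\Gamma$. By Lemma \ref{lem:tri}, it follows that $U$ contains $O(|U|\,e(\Gamma[U])\log n+\delta n^3)$ bad triples.

Given $v\in U$, partition $U$ into four sets. Let $Y$ consist of the vertices forming a digon with $v$, let $U^-$ and $U^+$ consist of the remaining in- and out-neighbours of $v$, and let $X$ consist of $v$ and its non-neighbours. Place $U^-$ first, then a block with sides $X,Y$, then $U^+$. If an edge $ab$ goes backwards between these three parts or lies inside $X$ or $Y$, then $(a,v,b)$ is bad.

In any oriented graph on $U$, at most $|U|/4$ vertices have out-degree above $7|U|/8$, and likewise for in-degree. So at least half of the choices of $v$ give $|U^-|,|U^+|\le7|U|/8$. For one of these the number of edges $ab$ as above is
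$$O\big(e(\Gamma[U])\log n+\delta n^3/|U|\big).$$
Start with $U=[n]$ and repeat in $U^-$ and $U^+$. Once a set has size at most $n^{1-12c}$, order its vertices arbitrarily as singleton blocks. These final sets contain at most $n^{2-12c}$ edges in total. There are $O(\log n)$ rounds, and in each we split at most $n^{12c}$ disjoint sets, creating $O(e(\Gamma)\log n+n^{2-12c})$ stray edges. This gives the desired template. If $H'$ has no digons, then every $Y$ is empty, so the template is contained in a transitive tournament.
\end{proof}

\begin{corollary}\label{cor:stab}
For every $x\ge n^{2-10c}$, at most $2^{n^2/2-x/\log^3n}$ digraphs $D\in\F_n$ have $\phi(D)\ge x$.
\end{corollary}

\begin{proof}
Each such $D$ lies in some $H$ from Lemma \ref{lem:cont} with $\phi(H)\ge x$. If $\F$ is the class of digraphs, then $\Delta=\Omega(x/\log^2n)$ by Lemma \ref{lem:stab}, and $H$ has $2^{e(H)}$ subgraphs. If $\F$ is the class of oriented graphs and $H$ has $g$ digons, we apply the lemma after deleting them. This gives $\Delta+2g=\Omega(x/\log^2n)$, and $H$ has $2^{e(H)}(3/4)^g$ oriented subgraphs. In both cases $H$ accounts for at most $2^{n^2/2+n^{2-12c}-\Omega(x/\log^2n)}$ members of $\F_n$, and we sum over $H$.
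\end{proof}

\subsection{Typical digraphs}

From now on all templates are admissible. Put $s=\lceil n^{1-4c}\rceil$ and $s'=10k^2s$. A template is \emph{close} to $D\in\F_n$ if there are at most $2n^{2-10c}$ stray edges.

\begin{definition*}
A digraph $D\in\F_n$ is \emph{typical} if $\phi(D)\le n^{2-10c}$ and every template $T$ close to $D$ has the following properties.
\begin{itemize}
\item[(T1)] The sizes of the two sides of any block differ by at most $s$.
\item[(T2)] If $|P|,|Q|\ge s$ and $P\times Q\subseteq E(T)$, then $D$ has at least $|P||Q|/3$ edges from $P$ to $Q$.
\end{itemize}
\end{definition*}

\begin{lemma}\label{lem:atyp}
The sum of $\exp(n^{-c}\phi(D))$ over all $D\in\F_n$ which are not typical is at most $2^{\binom n2}e^{-n^{3/2}}$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:stab}, the digraphs with $\phi(D)>n^{2-10c}$ contribute at most $2^{n^2/2-\Omega(n^{2-10c}/\log^3n)}$. For the others, there are $\exp(O(n^{2-10c}\log n))$ choices for a close template $T$ and the stray edges. If (T1) fails, then by \eqref{eq:eT} there are at most $2^{n^2/2-s^2/2}$ choices for the other edges. If (T2) fails, then by Hoeffding's inequality there are at most $2^{n^2/2}\cdot4^ne^{-s^2/18}$. As $s^2\ge n^{2-8c}$, the lemma follows.
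\end{proof}

The following lemma plays the role of the path embedding lemma in \cite{BJS}.

\begin{lemma}\label{lem:path}
Let $D$ be typical, let $T$ be close to $D$ and let $1\le m\le k$. Let $O$ be a set of at most two vertices, and let $P,Q$ be sets of at least $s'$ vertices outside $O$. Then $D-O$ has a path of length $m$ from $P$ to $Q$ in each of the following cases.
\begin{itemize}
\item[(i)] Every block meeting $P$ comes before every block meeting $Q$.
\item[(ii)] $P$ and $Q$ lie in opposite sides of a block and $m$ is odd, or in the same side and $m$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to find disjoint sets $Z_0\subseteq P,Z_1,\dots,Z_{m-1},Z_m\subseteq Q$ of size $2s$, avoiding $O$, with $Z_i\times Z_{i+1}\subseteq E(T)$. Indeed, by (T2) and induction, all but fewer than $s$ vertices of $Z_i$ are then ends of paths through $Z_0,\dots,Z_i$.

In case (ii), by (T1) we can take the sets alternately from the two sides. In case (i), if a side of some block contains $(2k+4)s$ vertices of $P$, we choose $Z_0,\dots,Z_{m-1}$ from that block in the same way. Otherwise every block contains fewer than $(4k+8)s$ vertices of $P$. We can then form $m$ successive groups of blocks, each containing between $2s$ and $(4k+10)s$ vertices of $P$, and choose $Z_0,\dots,Z_{m-1}$ from these groups. In either situation $Z_m\subseteq Q$ is arbitrary.
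\end{proof}

One consequence is that every vertex has a place in the template where it nearly fits.

\begin{lemma}\label{lem:move}
Let $D$ be typical. With respect to an optimal template, every vertex lies in at most $4s'$ stray edges. Moreover, $\phi(D)\le\phi(D-u-v)+8s'$ for any two vertices $u,v$.
\end{lemma}

\begin{proof}
We show that in any close template $T$, any vertex $v$ can be moved so that it lies in at most $4s'$ stray edges. This implies the first statement. For the second, add $u$ and $v$ as singleton blocks to an optimal template of $D-u-v$ and move them in turn. All templates involved have at most $\phi(D)+4n$ stray edges, so they are close.

Let $A$ and $B$ be the out- and in-neighbourhoods of $v$. There is no path of length $k-2$ from $A$ to $B$ in $D-v$. If $|A|<s'$, put $v$ last. Otherwise let $W$ be the first block which, together with the earlier blocks, contains at least $s'$ vertices of $A$. Fewer than $s'$ vertices of $A$ come before $W$, and by Lemma \ref{lem:path}(i) fewer than $s'$ vertices of $B$ come after $W$. If $|W|=1$, put $v$ just before $W$.

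Otherwise $k$ is odd. Let $X,Y$ be the sides of $W$, and call a set small if it has fewer than $s'$ elements. By Lemma \ref{lem:path}(ii), one of $A\cap X,B\cap Y$ is small and one of $A\cap Y,B\cap X$ is small. If both subsets of $A$ are small, put $v$ just after $W$. If both subsets of $B$ are small, put $v$ just before $W$. In the remaining cases both subsets of one side are small, and we put $v$ into that side.
\end{proof}

After deleting vertices from $D$ we will need to describe where they were, and we cannot afford to name the whole template. This is where shattering enters. Recall that a family $\mathcal A$ \emph{shatters} $Z$ if every subset of $Z$ has the form $A\cap Z$ with $A\in\mathcal A$. The Sauer--Shelah lemma, in the form due to Pajor \cite{Paj}, says that $\mathcal A$ shatters at least $|\mathcal A|$ sets. The \emph{trace} of a block $W$ on a set $U$ is the partition of $U$ into the vertices before $W$, those in each side of $W$, and those after $W$.

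\begin{lemma}\label{lem:trace}
Fix a digraph $D'$ on $U\subseteq[n]$. Over all typical $D\in\F_n$ with $D[U]=D'$ and all templates close to $D$, the blocks have at most $n^{6s}$ different traces on $U$.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2\subseteq U$ be disjoint sets of size $s$. It cannot happen that one of these templates contains all of $Z_1\times Z_2$ and another contains none of it. Indeed, by (T2) the first would force $D'$ to have at least $s^2/3>2n^{2-10c}$ edges from $Z_1$ to $Z_2$, all of them stray for the second.

It follows that the family of intersections of $U$ with unions of initial blocks does not shatter $Z_1\cup Z_2$, as it cannot cut out both $Z_1$ and $Z_2$. So it shatters no set of size $2s$ and has at most $n^{2s}$ members. This leaves at most $n^{4s}$ choices for the parts of $U$ before, inside and after a block $W$. Given $W\cap U$, the family of possible intersections of $U$ with a side of $W$ also shatters no set $Z_1\cup Z_2\subseteq W\cap U$, as it cannot cut out both $Z_1$ and $Z_1\cup Z_2$. So it too has at most $n^{2s}$ members.
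\end{proof}

\subsection{Good cuts}\label{sec:cuts}

A \emph{cut} of $D$ is an ordered partition $(A,B)$ of $V(D)$ into non-empty sets. Its \emph{size} is $|A|$, and its \emph{back edges} are the edges from $B$ to $A$. Let $R$ be a large constant, and put $r=R^{1-3c}/30$. The next definition is designed so that, given $D[A]$ and $D[B]$, there are boundedly many possibilities for the back edges.

\begin{definition*}
A cut $(A,B)$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] Every vertex lies in at most $r$ back edges.
\item[(G2)] For each back edge $ba$, the out-degree of $a$ in $D[A]$ and the in-degree of $b$ in $D[B]$ are at most $R$.
\item[(G3)] For each $d\ge0$, at most $R+d^2$ vertices of $D[A]$ have out-degree at most $d$ in $D[A]$, and at most $R+d^2$ vertices of $D[B]$ have in-degree at most $d$ in $D[B]$.
\end{itemize}
We write $h(D)$ for the number of different sizes of good cuts of $D$.
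\end{definition*}

The following theorem is the main step of the paper.

\begin{theorem}\label{thm:cuts}
We have $\rho<\infty$. Moreover, $R$ can be chosen so that the total weight $e_n$ of those $D\in\F_n$ with $h(D)<n/2$ satisfies $\limsup e_n^{1/n}<\rho$.
\end{theorem}

If $n\le r$, then all cuts are good. So let $n>r$. As $R$ is large, the results of the previous subsection apply. Put $L=\lceil\max(n,R)^{1-3c}\rceil$, and note that $s'\log n/L\to0$ as $R\to\infty$, uniformly in $n>r$.

For each typical $D\in\F_n$ fix an optimal template $T$, and let $t$ be the size of its largest block. List the vertices block by block and identify each with its position in the list. We say that $D$ is \emph{$m$-normal} if
\begin{itemize}
\item[(N1)] there is no edge $vu$ with $v-u>m$, and
\item[(N2)] each $u\le n-m$ has at least $m/4$ out-neighbours in $(u,u+m]$, and each $v>m$ has at least $m/4$ in-neighbours in $[v-m,v)$.
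\end{itemize}
This is trivially true for $m\ge n$. Let $\ell_0=\max(L,100t)$, and let $\ell=\ell(D)$ be the least of the numbers $\ell_0,2\ell_0,4\ell_0,\dots$ for which $D$ is $\ell$-normal. We first check that $D$ inherits most good cuts from the pieces we will reduce it to.

\begin{lemma}\label{lem:inherit}
Let $D$ be typical. If $W$ is a block or a pair of vertices, then $h(D)\ge h(D-W)-60\ell$. If $D_1$ and $D_2$ are induced by the first $m$ and the last $n-m$ vertices, then $h(D)\ge h(D_1)+h(D_2)-60\ell$.
\end{lemma}

\begin{proof}
Let $W$ be any set such that $|W|\le\ell/100$ or the complement of $W$ is an interval. Let $(A,B)$ be a good cut of $D-W$, and let $p$ be the first vertex of $B$.

We claim that every $x\in A$ satisfies $x\le p+3\ell$. Suppose not. By (N2) and (G1), the set $P=B\cap(p,p+\ell]$ contains at least $\ell/4-\ell/100-r\ge\ell/8$ out-neighbours of $p$. Similarly $Q=A\cap[x-\ell,x)$ has size at least $\ell/8$. As $\ell\ge t$, we have $P\times Q\subseteq E(T)$. So by (T2) some vertex lies in at least $\ell/24>r$ back edges, a contradiction.

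Now suppose that all vertices of $W$ are at distance more than $10\ell$ from $p$. Add those before $p$ to $A$ and the others to $B$. We claim that the resulting cut $(A^*,B^*)$ of $D$ is good. By (N1), all its back edges lie within $[p-\ell,p+4\ell]$, so none of them is new. By (N1) again, their heads have no out-neighbours in $A^*\cap W$ and their tails have no in-neighbours in $B^*\cap W$. This gives (G1) and (G2). By (N2), each vertex of $A^*\cap W$ has at least $\ell/4\ge\sqrt n$ out-neighbours in $A^*$, and each vertex of $B^*\cap W$ has at least $\sqrt n$ in-neighbours in $B^*$. So (G3) is preserved for $d<\sqrt n$, and it is trivial for larger $d$.

If $W$ is a block or a pair, then the size $a=|A|$ is within $4\ell$ of $p$. So if $a$ is at distance more than $14\ell$ from $W$, then $D$ has a good cut of size $a+|W\cap[a]|$. This is a strictly increasing function of $a$, and we excluded at most $60\ell$ values of $a$. In the same way, a good cut of $D_1$ of size $a<m-14\ell$ gives a good cut of $D$ of size $a$, and a good cut of $D_2$ of size $a>14\ell$ gives one of size $m+a$.
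\end{proof}

Let $\lambda=10^{-6}$ and $0<\eps\le1$, and put $\theta_n=\eps n^{-c}$. We will bound the sums
$$Z_n=\mu_n\sum_{D\in\F_n}e^{\theta_n\phi(D)+\lambda(n-h(D))}\qquad\text{and}\qquad Z_n^\circ(\eps)=\mu_n\sum_{D\in\F_n}e^{\theta_n\phi(D)},$$
both of which we take to be $1$ when $n=0$. The role of $\theta_n$ is that it grows when we pass to a smaller digraph, and this growth will pay for the back edges of a cut. Note that $Z_n^\circ(\eps)$ does not depend on $R$.

\begin{lemma}\label{lem:rec}
If $R$ is sufficiently large in terms of $k$ and $\eps$, then for all $n\ge1$,
$$Z_n\le2\sum_{j=2}^n8^{-j}Z_{n-j}+
\begin{cases}
2Z_n^\circ(\eps)&\text{if }n\le R,\\[1mm]
e^{60\lambda L}\sum_{n/3\le m\le2n/3}Z_mZ_{n-m}&\text{if }n>R.
\end{cases}$$
\end{lemma}

\begin{proof}
If $n\le r$, then $h(D)=n-1$ for all $D$ and we are done. Let $n>r$. By Lemma \ref{lem:atyp}, the digraphs which are not typical contribute at most $8^{-n}Z_0$. We divide the typical ones into four cases. Let $W$ be a largest block of $T$. Note that if $100t>L$, then $k$ is odd, and by (T1) both sides of $W$ have size at least $t/3$.

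In the first two cases we will find vertices $u\ne v$ and a set $I$ such that $|I|\ge\ell/300$, all pairs $ux$ and $xv$ with $x\in I$ are edges of $T$, and in $D$
\begin{equation}\label{eq:defect}
|N^+(u)\cap I|\le\tfrac38|I|\quad\text{or}\quad|N^-(v)\cap I|\le\tfrac38|I|\quad\text{or}\quad|J|\le\tfrac18|I|,
\end{equation}
where $J=N^+(u)\cap N^-(v)\cap I$. Observe that if $vu$ is an edge of $D$, then $J$ is empty for $k=3$, while for $k\ge4$ there is no path of length $k-3$ in $D-u-v$ with both ends in $J$.

\medskip
\textbf{Case 1.} $\ell>\ell_0$.

Here $D$ is not $m$-normal for $m=\ell/2\ge\max(L,100t)$. If (N1) fails, let $vu$ be an edge with $v-u>m$. Otherwise choose $u$ and $v=u+m$ so that $u$ has fewer than $m/4$ out-neighbours, or $v$ has fewer than $m/4$ in-neighbours, between them. Let $I$ be the union of the blocks strictly between the blocks of $u$ and $v$. Then $|I|\ge m-2t\ge0.98m$, so \eqref{eq:defect} holds in the second situation. In the first we have $|J|<2s'+t\le|I|/8$. Indeed, otherwise $k\ge4$, and Lemma \ref{lem:path}(i) gives a path of length $k-3$ from the first $s'$ to the last $s'$ vertices of $J$.

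\medskip
\textbf{Case 2.} $\ell=100t>L$, and some stray edge $vu$ lies neither entirely before nor entirely after $W$.

Then $u$ is in or before $W$ and $v$ is in or after $W$. If both are in $W$, they are in the same side. So one of the sides of $W$ can serve as $I$. Since $k-3$ is even, Lemma \ref{lem:path}(ii) and the observation above give $|J|<s'\le|I|/8$.

\medskip
We count the digraphs in these two cases together. Fix $\ell$, the labels of $u$ and $v$, and $D'=D-u-v$. By Lemma \ref{lem:trace}, there are $n^{O(s)}$ choices for the traces on $V(D')$ of $W$ and of the blocks of $u$ and $v$. Up to $O(1)$ further choices, these determine $I$ and the edges of $T$ between $\{u,v\}$ and $V(D')$. By (T1) there are at most $2(n+s)$ such edges. By Hoeffding's inequality, the proportion of their subsets which satisfy \eqref{eq:defect} is at most $3e^{-|I|/32}\le3e^{-100\lambda\ell}$. By Lemma \ref{lem:move}, there are $n^{O(s)}$ choices for all other edges at $u$ and $v$. Hence there are at most $4^nn^{O(s)}e^{-100\lambda\ell}$ choices for $D$.

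By Lemmas \ref{lem:move} and \ref{lem:inherit}, the exponent of $D$ in $Z_n$ exceeds that of $D'$ in $Z_{n-2}$ by at most $8s'+61\lambda\ell$. As $n(n-1)4^n\mu_n=8\mu_{n-2}$, Cases 1 and 2 contribute at most
$$\sum_{\ell\ge L}n^{O(s)}e^{-39\lambda\ell}Z_{n-2}\le8^{-2}Z_{n-2}.$$

\textbf{Case 3.} $\ell=100t>L$, and every stray edge lies entirely before or entirely after $W$.

Let $D'=D-W$. By \eqref{eq:phi} we have $\phi(D)\le\phi(D')$. So by Lemma \ref{lem:inherit}, the exponent of $D$ exceeds that of $D'$ by at most $61\lambda\ell\le t$. Given $t$, there are $\binom nt2^t$ choices for $W$ and its sides. Given also $D'$, there are at most $n^{6s}$ choices for the trace of $W$ on $V(D')$, and then at most $2^{t(n-t)+t^2/2}$ choices for the edges meeting $W$. By \eqref{eq:weight}, each value $t>L/100$ therefore contributes at most
$$\frac{2^{3t/2}e^tn^{6s}}{t!}\,Z_{n-t}\le8^{-t}Z_{n-t}.$$

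\textbf{Case 4.} $\ell=L\ge100t$.

Suppose first that $n\le R$. Then (G2) and (G3) are trivial. In a cut given by an initial segment, each vertex lies in at most $4s'+t\le r$ back edges, by Lemma \ref{lem:move}. So $h(D)=n-1$, and this case contributes at most $2Z_n^\circ(\eps)$.

Now let $n>R$. Among the integers in $[n/3,2n/3]$ at which a block ends, we can choose at least $n/(4L)$ which are pairwise at least $L$ apart. The back edges of the corresponding cuts are stray, and by (N1) no edge is a back edge of two of them. So one of these cuts, say of size $m$, has $b\le5n^{-3c}\phi(D)$ back edges. Let $D_1,D_2$ be the digraphs induced by its parts, and put $\psi=\phi(D_1)+\phi(D_2)$. By \eqref{eq:phi} we have $\phi(D)\le\psi+b$, and hence $b\le6n^{-3c}\psi$.

Given the cut, $D_1$ and $D_2$, there are $2^{m(n-m)}$ choices for the forward edges and at most $\exp(12n^{-3c}\psi\log n)$ choices for the back edges. So the sum of $e^{\theta_n\phi(D)}$ over all these choices is at most
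$$2^{m(n-m)}\exp\big((\theta_n+18n^{-3c}\log n)\psi\big)\le2^{m(n-m)}\exp\big(\theta_m\phi(D_1)+\theta_{n-m}\phi(D_2)\big).$$
Here we used that $\theta_m,\theta_{n-m}\ge(3/2)^c\theta_n$ and that $R$ is large in terms of $\eps$. By Lemma \ref{lem:inherit} and \eqref{eq:weight}, each $m$ thus contributes at most $e^{60\lambda L}Z_mZ_{n-m}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cuts}]
Let $R$ be large in terms of $\eps$, and suppose that $\xi\ge1/2$ and $M\ge1$ satisfy $Z_n^\circ(\eps)\le M\xi^n$ for all $n\le R$. Put $\zeta_n=Z_n\xi^{-n}$. By Lemma \ref{lem:rec} and induction, $\zeta_n\le4M$ for $n\le R$. For $n>R$ the lemma gives
$$\zeta_n\le\tfrac12\max_{m<n}\zeta_m+\tfrac12e^{n^{1-3c}}\max_{n/3\le m\le2n/3}\zeta_m\zeta_{n-m}.$$
Define $K>0$ by $K\big((1/3)^{1-3c}+(2/3)^{1-3c}\big)=K+1$, and let
$$g(x)=\nu x-Kx^{1-3c},\qquad\text{where}\qquad\nu=\frac{3\log(4M)}R+K(R/3)^{-3c}.$$
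Then $g(R/3)=\log(4M)$ and $g$ is increasing on $[R/3,\infty)$. By concavity, $g(m)+g(n-m)+n^{1-3c}\le g(n)$ whenever $n/3\le m\le2n/3$. So by induction $\zeta_n\le e^{g(n)}$ for all $n\ge R/3$, and
\begin{equation}\label{eq:growth}
\limsup Z_n^{1/n}\le\xi e^\nu .
\end{equation}

We use this twice. First take $\eps=\xi=1$, any suitable $R$, and $M$ large in terms of $R$. As $f_n\le Z_n^\circ(1)\le Z_n$, we see that $\rho$ and $\limsup Z_n^\circ(1)^{1/n}$ are finite.

Next put $\xi=\rho e^{\lambda/8}$. By H\"older's inequality, $Z_n^\circ(\eps)\le f_n^{1-\eps}Z_n^\circ(1)^\eps$. So for sufficiently small $\eps$ there is $M$ such that $Z_n^\circ(\eps)\le M\xi^n$ for \emph{all} $n$. Having fixed $\eps$ and $M$, choose $R$ so large that Lemma \ref{lem:rec} applies and $\nu\le\lambda/8$. Since $e_n\le e^{-\lambda n/2}Z_n$, inequality \eqref{eq:growth} gives $\limsup e_n^{1/n}\le\rho e^{-\lambda/4}$.
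\end{proof}

\subsection{Strongly connected digraphs}

Fix $R$ as in Theorem \ref{thm:cuts}; constants may now depend on it. Put $x_0=1/\rho$, $F(x)=\sum f_nx^n$ and $S(x)=\sum\sigma_nx^n$.

Let $\mathcal L_n$ be the set of members of $\F_n$ with no edges between different strong components. For an isomorphism-invariant function $q$ on strongly connected digraphs, define
$$G_q(x)=\sum_{n\ge0}\mu_nx^n\sum_{D\in\mathcal L_n}\prod_Cq(C),$$
where $C$ runs over the strong components of $D$. Define $F_q$ in the same way with $\F_n$ in place of $\mathcal L_n$, and write $G=G_{-1}$. We will use the following identity of Robinson \cite{Rob73} (see also \cite{PD}) between formal power series:
\begin{equation}\label{eq:rob}
G_{-q}(x)F_q(x)=1,\qquad\text{and in particular}\qquad G(x)F(x)=1.
\end{equation}
To see this, note that a digraph is in $\F$ exactly when its strong components are. So by \eqref{eq:weight} the product counts members of $\F$ with a marked set of source components, each marked component having sign $-1$. Only the empty digraph survives the cancellation.

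For $j\ge2$, the members of $\mathcal L_n$ with $j$ components have total weight
\begin{equation}\label{eq:layers}
\frac1{j!}\sum_{a_1+\dots+a_j=n}\sigma_{a_1}\cdots\sigma_{a_j}2^{-\sum_{i<i'}a_ia_{i'}}\le\frac2{j!}\,[x^n]S(x/2)^j,
\end{equation}
since $\sum_{i<i'}a_ia_{i'}\ge n-1$ for positive $a_i$. Hence $G=1-S+E$, where the series $E$ converges absolutely for $|x|<2x_0$.

We now show that strongly connected digraphs are exponentially rare. The idea of exploiting linearly many places for a bounded modification is in the spirit of Kesten's pattern theorem \cite{Kes}, and we implement it with a differential inequality of the kind used in percolation \cite{AN}.

\begin{theorem}\label{thm:strong}
We have $\limsup\sigma_n^{1/n}<\rho$.
\end{theorem}

\begin{proof}
For $0<x<x_0$ we have $G(x)=1/F(x)>0$, so $S(x)\le1+E(x)$. Letting $x\to x_0$ shows that $S(x_0)<\infty$.

Let $\mathcal A$ consist of the members of $\F$ with the following two properties. For each $d$, at most $R+d^2$ vertices have out-degree at most $d$; and some source component contains a vertex of out-degree at most $R$. Let $a_m$ be the total weight of $\mathcal A\cap\F_m$.

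Let $(A,B)$ be a good cut of a strongly connected $D\in\F_n$. Every source component of $D[A]$ receives a back edge, so $D[A]\in\mathcal A$. Similarly, the reverse of $D[B]$ is in $\mathcal A$. By (G2) and (G3), given $D[A]$ and $D[B]$ there are at most $2^{(R+R^2)^2}$ choices for the back edges. Counting pairs of a strongly connected digraph and a good cut, we get from \eqref{eq:weight} that
$$\frac n2(\sigma_n-e_n)\le2^{(R+R^2)^2}\sum_ma_ma_{n-m}.$$

To bound $a_m$, choose the source component $C$ from the definition of $\mathcal A$, and the digraph on the $j$ remaining vertices. A vertex of out-degree at most $R$ inside $C$ has out-degree at most $R+j$ overall. So we need only consider $C$ with at most $R+(R+j)^2$ such vertices. One of them must send at most $R$ edges to the remaining vertices. Among all sets of edges leaving $C$, the proportion with this property is at most $(R+(R+j)^2)(j+1)^R2^{-j}=O((2/3)^j)$. Hence $a_m=O\big(\sum_j\sigma_{m-j}f_j(2/3)^j\big)$, and there is a constant $K_1$ such that
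$$n\sigma_n\le ne_n+K_1\,[x^n]\,S(x)^2F(2x/3)^2\qquad\text{for all }n.$$

By Theorem \ref{thm:cuts}, we can choose $x_1\in(x_0,3x_0/2)$ with $\sum ne_nx_1^n<\infty$. Let $S_N(x)=\sum_{n\le N}\sigma_nx^n$. Multiplying the last inequality by $x^{n-1}$ and summing over $n\le N$ gives
$$S_N'(x)\le K_2\big(1+S_N(x)^2\big)\qquad\text{for }x_0\le x\le x_1,$$
where $K_2$ does not depend on $N$. So $\arctan S_N(x)\le\arctan S(x_0)+K_2(x-x_0)$. As $S(x_0)$ is finite, the right-hand side is less than $\pi/2$ for some $x>x_0$. Thus $S$ converges at this $x$.
\end{proof}

\subsection{Asymptotic enumeration}

By Theorem \ref{thm:strong} and \eqref{eq:layers}, the series $G_1$ converges in a disc of radius greater than $x_0$. So $G$ is analytic and $F=1/G$ is meromorphic in this disc. It remains to locate the poles.

\begin{lemma}\label{lem:zero}
The only zero of $G$ with $|x|\le x_0$ is $x_0$, and it is simple.
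\end{lemma}

\begin{proof}
By \eqref{eq:rob}, $G$ has no zeros with $|x|<x_0$, and it is positive on $[0,x_0)$. As $F$ has non-negative coefficients, $x_0$ is a singularity of $F$ by Pringsheim's theorem, so $G(x_0)=0$. Marking a vertex and splitting off its component, we obtain from \eqref{eq:weight} that
$$-xG'(x)=\sum_{a\ge1}a\sigma_ax^aG(x/2^a).$$
This is positive at $x_0$, so the zero is simple.

For $a\in\{1,2,\dots,\infty\}$ let $q_a(C)=1-2^{-a|C|}$, where $|C|$ is the number of vertices, and let $\kappa_{a,b}=[x^b]G_{q_a}(x)>0$. Then $G(x/2^a)=G_{q_a-1}(x)$. Expanding each product $\prod_C(q_a(C)-1)$ and using \eqref{eq:weight} gives
$$G(x/2^a)=G(x)+\sum_{b\ge1}\kappa_{a,b}\,x^b\,G(x/2^b),$$
and this series converges absolutely for $|x|\le x_0$.

Suppose that $G(\omega x_0)=0$ with $|\omega|=1$, and put $u_a=G(\omega x_0/2^a)/G(x_0/2^a)$. The last identity, applied at $x_0$ and at $\omega x_0$, shows that each $u_a$ is a convex combination of the numbers $\omega^bu_b$, $b\ge1$, with all coefficients positive. As $u_a\to u_\infty=1$, the maximum of $|u_a|$ is attained at some $a\le\infty$. For this $a$ we must have $\omega^bu_b=u_a$ for every $b$. So $\omega^b$ converges as $b\to\infty$, which forces $\omega=1$.
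\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\alpha=-1/(x_0G'(x_0))>0$. By Lemma \ref{lem:zero}, the function $F(x)-\alpha/(1-\rho x)$ is analytic in a disc of radius greater than $x_0$. This gives the formula for $|\F_n|=f_n/\mu_n$.

Given a strong component $C$ of $D\in\F_n$, partition the vertices into those outside $C$ which can reach $C$, those in $C$, and the rest. No edge goes from a later part to an earlier one. So by \eqref{eq:weight}, the expected number of strong components with $a$ vertices is at most
$$\frac{\sigma_a\,[x^{n-a}]F(x)^2}{f_n}=O(n\sigma_a\rho^{-a}).$$
By Theorem \ref{thm:strong}, $\sigma_a\rho^{-a}$ decays exponentially. So the sum of these expectations over all $a$ exceeding a large multiple of $\log n$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fas}]
The number $\beta(D)$ is the sum of $\beta(C)$ over the strong components $C$ of $D$. Take $q(C)=e^{y\beta(C)}$, and let $B_1(x)$ and $B_2(x)$ be the first two derivatives of $-G_{-q}(x)$ with respect to $y$ at $y=0$, taken coefficientwise. As $\beta(D)\le n^2$ on $\mathcal L_n$, both are analytic in a disc of radius greater than $x_0$. Splitting off one component as before, we have
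$$B_1(x)=\sum_C\mu_{|C|}\,\beta(C)\,x^{|C|}\,G\big(x/2^{|C|}\big),$$
where $C$ runs over the strongly connected members of $\F_1,\F_2,\dots$. Since $C_{k+1}\in\F$ and $\beta(C_{k+1})=1$, the constant $\gamma=\alpha B_1(x_0)$ is positive.

Differentiating \eqref{eq:rob} twice, and using that the only pole of $F$ with $|x|\le x_0$ is the simple pole at $x_0$, we obtain
$$\mathbb E\,\beta(D)=\frac{[x^n]B_1F^2}{f_n}=\gamma n+O(1)\qquad\text{and}\qquad\mathbb E\,\beta(D)^2=\frac{[x^n](2B_1^2F^3+B_2F^2)}{f_n}=\gamma^2n^2+O(n).$$
So the variance is $O(n)$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Concluding remarks and open problems}

Our constants are determined by the strongly connected members of $\F$. The number $x_0=1/\rho$ is the least positive zero of $G$, and $\gamma=-B_1(x_0)/(x_0G'(x_0))$. All the series involved converge exponentially fast, but our proof gives no useful value for the rate. Indeed, Theorem \ref{thm:strong} says little about the actual number of strongly connected digraphs.

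\begin{question}
What is the asymptotic number of strongly connected $C_k$-free oriented graphs, or digraphs, on $n$ vertices?
\end{question}

One can also consider sparse versions of the problem. The number of $C_k$-free oriented graphs on $[n]$ is $2^{\binom n2}$ times the expected number of $C_k$-free orientations of $G(n,1/2)$, so Theorem \ref{thm:count} determines this expectation asymptotically. For $p\gg n^{-1+1/(k-1)}$, the results of Collares, Kohayakawa, Morris and Mota \cite{CKMM} and of Campos, Collares and Mota \cite{CCM} show that the logarithm of the number of $C_k$-free orientations of $G(n,p)$ is typically $n/p^{1/(k-2)}$, up to polylogarithmic factors. It would be interesting to know whether repeated cutting can determine this logarithm up to a constant factor.

\begin{thebibliography}{99}\small
\bibitem{ACN} N. Ailon, M. Charikar and A. Newman, Aggregating inconsistent information: ranking and clustering, \emph{J. ACM} 55 (2008), Article 23.
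\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Stat. Phys.} 36 (1984), 107--143.
\bibitem{ABKS} N. Alon, J. Balogh, P. Keevash and B. Sudakov, The number of edge colorings with no monochromatic cliques, \emph{J. London Math. Soc.} 70 (2004), 273--288.
\bibitem{AY} N. Alon and R. Yuster, The number of orientations having no fixed tournament, \emph{Combinatorica} 26 (2006), 1--16.
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.
\bibitem{BJS} M. Buci\'c, O. Janzer and B. Sudakov, Counting $H$-free orientations of graphs, arXiv:2106.08845.
\bibitem{Cam} P. Camion, Chemins et circuits hamiltoniens des graphes complets, \emph{C. R. Acad. Sci. Paris} 249 (1959), 2151--2152.
\bibitem{CCM} M. Campos, M. Collares and G. O. Mota, Counting orientations of random graphs with no directed $k$-cycles, arXiv:2209.03339.
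\bibitem{Che} G. Cherlin, The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments, \emph{Mem. Amer. Math. Soc.} 131 (1998).
\bibitem{CSS} M. Chudnovsky, P. Seymour and B. D. Sullivan, Cycles in dense digraphs, \emph{Combinatorica} 28 (2008), 1--18.
\bibitem{CKMM} M. Collares, Y. Kohayakawa, R. Morris and G. O. Mota, Counting restricted orientations of random graphs, arXiv:1811.03080.
\bibitem{EKR} P. Erd\H os, D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie}, Tomo II, Accad. Naz. Lincei, 1976, 19--27.
\bibitem{Kes} H. Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.
\bibitem{KM} L. Kozma and S. Moran, Shattering, graph orientations, and connectivity, \emph{Electron. J. Combin.} 20(3) (2013), P44.
\bibitem{KOTZ} D. K\"uhn, D. Osthus, T. Townsend and Y. Zhao, On the structure of oriented graphs and digraphs with forbidden tournaments or cycles, \emph{J. Combin. Theory Ser. B} 124 (2017), 88--127. Statements are quoted from arXiv:1404.6178.
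\bibitem{Paj} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, 1985.
\bibitem{PD} \'E. de Panafieu and S. Dovgal, Symbolic method and directed graph enumeration, arXiv:1903.09454.
\bibitem{Rob73} R. W. Robinson, Counting labeled acyclic digraphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 239--273.
\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.
\bibitem{Sta} R. P. Stanley, Acyclic orientations of graphs, \emph{Discrete Math.} 5 (1973), 171--178.
\end{thebibliography}

\end{document}
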